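\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Rectifiability of moving free interfaces]{Rectifiability of moving free interfaces in heat flows into singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{CL09} Caffarelli and Lin constructed a heat flow into a tree that models the segregation of several phases in a domain of $\R^n$. The singular set of its free interface is known to have parabolic dimension at most $n$. We prove that this set has locally finite $n$-dimensional parabolic measure. Almost every time slice of it is $(n-2)$-rectifiable, and the measure of the slices is $p$-integrable in time for every $p<2$. The interface itself is rectifiable and has locally finite area at every time. Corresponding results hold for the level sets of the harmonic map heat flow into an arbitrary $\mathrm{CAT}(0)$ space. The proof uses only the two variational inequalities behind the parabolic frequency formula, and reduces the space-time estimate to the Euclidean discrete Reifenberg theorem.
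\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Singularities of Free Interfaces}
Harmonic maps into trees were studied by Gromov and Schoen in \cite{GS}. In \cite{CL08} Caffarelli and Lin obtained such maps as limits of strongly competing elliptic systems. They showed that the interface between the phases is regular outside a set of dimension at most $n-2$; see also \cite{TT}. In \cite{Alper} Alper proved that this singular set is $(n-2)$-rectifiable and has locally finite $(n-2)$-dimensional measure. His proof uses the Reifenberg theorems of Naber and Valtorta \cite{NV} and the frequency pinching method of De Lellis, Marchese, Spadaro and Valtorta \cite{DLMSV}. Dees treated maps into buildings in \cite{Dees}.

Less is known about moving interfaces. In \cite{CL09} Caffarelli and Lin constructed a gradient flow for the optimal partition problem. In \cite{Snelson} Snelson showed that the singular set of its interface has parabolic Hausdorff dimension at most $n$. Related limits of parabolic competition systems are studied in \cite{DWZ11}, \cite{DWZ12}. For general $\mathrm{CAT}(0)$ targets the flow was constructed by Mayer \cite{Mayer}. Recently Lin, Segatti, Sire and Wang \cite{LSSW} introduced a frequency function for it, and its Lipschitz regularity was established in \cite{LSSW} and by Zhang and Zhu \cite{ZZ}.

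Measure bounds are available for scalar parabolic equations. Huang and Jiang \cite{HJ} bounded the nodal set at each time. Hallgren, Koirala and Ma \cite{HKM} proved Minkowski estimates and rectifiability for the nodal and singular sets in space-time. These theorems do not apply once three phases meet, since the phases can then no longer be assembled into a solution of a scalar equation. To our knowledge, it has remained open whether the singular set of a moving interface has finite measure, and whether its slices are rectifiable.

In this article we answer both questions affirmatively.

\subsection{The Flows} \label{Flows}
Let $\Omega\subset\R^n$, $n\ge2$, be a connected open set and $J$ an open interval. We write $z=(x,t)$ for points and $\xi=(\xi',\xi^0)$ for vectors of $\R^n\times\R$. The standard basis of $\R^n$ is $\e_1,\dots,\e_n$, and $\e_0$ is the unit vector in time.

Consider nonnegative solutions $u^\beta=(u_1^\beta,\dots,u_m^\beta)$ in $\Omega\times J$ of
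\begin{equation}\label{GP}
\partial_tu^\beta_i-\Delta u^\beta_i=\mathsf f_i^\beta-\beta\,u^\beta_i\sum_{j\ne i}(u^\beta_j)^2,\qquad |\mathsf f^\beta|\le K|u^\beta|.
\end{equation}
We call $u$ a \emph{segregated flow} if it is locally H\"older continuous and is a locally uniform limit of such solutions as $\beta\to\infty$. Its components have disjoint positivity sets, and $\{u=0\}$ is the free interface. Uniform H\"older bounds for these systems are proved in \cite{CL09}, \cite{DWZ11}. The Caffarelli--Lin flow is the case $\mathsf f^\beta_i=\lambda_i^\beta(t)u_i^\beta$, with bounded Lagrange multipliers that keep each $\|u_i^\beta(\cdot,t)\|_{L^2}$ equal to a positive constant.

Next let $(Y,d)$ be a complete $\mathrm{CAT}(0)$ space and let $\Omega$ be bounded. By a \emph{heat flow into $Y$} we mean the $L^2$ gradient flow \cite{Mayer} of the Korevaar--Schoen energy \cite{KS}, with fixed boundary values and a bounded initial map of finite energy.

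We treat the two cases together. In the next definition, one should think of $U=|u|$ and $\pi(\xi,\xi)=|\partial_\xi u|^2$.

\begin{definition}
Let $U\in H^1_{\rm loc}(\Omega\times J)$ be nonnegative and locally H\"older continuous. Let $\pi$ be a locally integrable field of nonnegative symmetric bilinear forms on $\R^{n+1}$. Set $|\xi|_\pi=\pi(\xi,\xi)^{1/2}$ and $e=\sum_{i=1}^n|\e_i|_\pi^2$. The pair $(U,\pi)$ is \emph{admissible} if, for some $K\ge0$:
\begin{enumerate}[({A}1)]
\item $|\partial_\xi U|\le|\xi|_\pi$ almost everywhere, for every $\xi$;
\item $(\Delta-\partial_t)U^2\ge 2e-KU^2$ in the sense of distributions;
\item for every $\xi\in C_c^\infty(\Omega\times J;\R^{n+1})$ with $\xi^0\ge0$,
\[
\iint\Big[e\,\dv_{x,t}\xi-2\sum_{i=1}^n\pi(\e_i,\partial_i\xi)-2\pi(\e_0,\xi)\Big]\ge-K\iint\big[U|\xi|_\pi+U^2\xi^0\big].
\]
\end{enumerate}
\end{definition}

Condition (A3) combines the inner variation formula with the local energy inequality. In Section \ref{Admissible} we check that segregated flows are admissible with $U=|u|$, and that heat flows into $Y$ are admissible with $U=d(u,o)$ for any $o\in Y$.

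\subsection{The Main Result}
Let $G_z$ be the backward heat kernel with pole $z=(x,t)$. The \emph{order} of $U$ at $z$ is
\[
\nu(z)=\lim_{r\to0}\frac{1}{2\log r}\,\log\int_B(U^2G_z)(y,t-r^2)\,dy,
\]
where $B$ is any small ball centered at $x$. Under the hypothesis of Theorem \ref{General}, this limit exists, is finite, and is the limit of the parabolic frequency at $z$. We set
\[
Z=\{U=0\},\qquad \Sigma=\{\nu>1\}\subset Z,\qquad \Sigma_\epsilon=\{\nu\ge1+\epsilon\}.
\]
For $A\subset\R^{n+1}$ we let $A_t$ be its slice at time $t$. We let $A^\rho$ be its $\rho$-neighborhood in the metric $\max(|x-x'|,|t-t'|^{1/2})$, and $A^\rho_t$ the slice of $A^\rho$.

\begin{theorem}\label{General}
Let $(U,\pi)$ be admissible, with $U(\cdot,t)\not\equiv0$ for every $t\in J$. Let $\mathcal K\subset\Omega\times J$ be compact, $\epsilon>0$ and $1\le p<2$. There is a constant $C$ such that for all $\rho\in(0,1]$,
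\begin{align}
\sup_t\big|(Z\cap\mathcal K)^\rho_t\big|&\le C\rho,\label{MainZ}\\
\Big(\int\big|(\Sigma_\epsilon\cap\mathcal K)^\rho_t\big|^p\,dt\Big)^{1/p}&\le C\rho^2.\label{MainS}
\end{align}
Moreover, $Z_t$ is countably $(n-1)$-rectifiable for every $t$, and $\Sigma_t$ is countably $(n-2)$-rectifiable for almost every $t$.
\end{theorem}

For the Caffarelli--Lin flow, Snelson \cite[Section 3]{Snelson} proved that the frequency at an interface point is either $1$ or at least $1+\delta_n$, for some $\delta_n>0$. The singular set consists of the points of the second kind, so it is $\Sigma=\Sigma_{\delta_n}$. This leads to our main result.

\begin{theorem}\label{Main}
Let $u$ be the Caffarelli--Lin flow and let $\mathcal K\subset\Omega\times(0,\infty)$ be compact.
\begin{enumerate}[(i)]
\item At every time the interface $Z_t$ is countably $(n-1)$-rectifiable, and $\sup_t\HH^{n-1}((Z\cap\mathcal K)_t)<\infty$.
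\item The set $\Sigma\cap\mathcal K$ has finite $n$-dimensional parabolic upper Minkowski content, and hence finite $n$-dimensional parabolic Hausdorff measure.
\item For almost every $t$ the set $\Sigma_t$ is countably $(n-2)$-rectifiable, and
\[
\int\HH^{n-2}\big((\Sigma\cap\mathcal K)_t\big)^p\,dt<\infty\qquad\text{for all }1\le p<2 .
\]
\end{enumerate}
The same holds for the zero set of any segregated flow, and for any level set $Z=u^{-1}\{o\}$ of a heat flow into a $\mathrm{CAT}(0)$ space, over any time interval on which $Z_t\ne\Omega$. In these cases $\Sigma$ is replaced by $\Sigma_\epsilon$ in the measure bounds.
\end{theorem}

\begin{remark}\label{Sharp}
The caloric function $\mathrm{Re}\,(x_1+ix_2)^2$ shows that the powers of $\rho$ in \eqref{MainZ} and \eqref{MainS} are optimal. For $u=x_1^2+2t$ we have $\Sigma=\{x_1=0,\ t=0\}$. Thus exceptional times do occur, and \eqref{MainS} fails for every $p>2$. We do not decide the case $p=2$. For $p>1$ we have not found \eqref{MainS} in the literature even for the heat equation.
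\end{remark}

\subsection{The Strategy of the Proof}
In Section \ref{Frequency} we prove the monotonicity of Poon's frequency \cite{Poon} for admissible pairs. The cutoff is handled in the spirit of \cite{EFV}. If the frequency is pinched at two points, then subtracting the two dilation fields shows that the flow is almost invariant in the direction joining them. This idea comes from \cite{DLMSV}; for scalar parabolic equations compare \cite{HKM}. We encode it in a quadratic form on $\R^n$.

In the stationary problem this form has two eigenvalues bounded below at singular points. The second example in Remark \ref{Sharp} shows that this is false for flows. In Section \ref{Distortion} we prove that the second eigenvalue can degenerate only where $U$ depends on time in a definite way.

Section \ref{Minkowski} adapts the covering scheme of \cite{NV}. We use boxes that are very short in time, and this serves two purposes. Boxes that meet a given time slice can be counted with the Euclidean Reifenberg theorem. Also, no information has to be propagated forward in time, for which admissible pairs have no uniqueness principle. Where the second eigenvalue degenerates, the pinched points lie near a hyperplane at a single instant. Passing to boxes smaller by a factor $\theta$ then costs $\theta^{-1}$, but only on a fraction $\theta^2$ of the times. This is the source of the condition $p<2$.

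\section{Frequency formulas and related estimates}\label{Frequency}

Admissibility and the order are preserved when a dummy space variable is added, and Theorem \ref{General} for the extended pair implies it for the original one. We therefore assume $n\ge3$.

In Sections \ref{Frequency}--\ref{Minkowski} we work near a point $z_*=(x_*,t_*)$ for which there is $R>0$ with
\begin{equation}\label{Setup}
\overline B_{5R}(x_*)\subset\Omega,\qquad U(\cdot,t_*)\not\equiv0\ \text{ in }B_R(x_*).
\end{equation}
Constants $C$ and $c$ may depend on the pair, on $z_*$ and $R$, and on $\epsilon$. Those that depend only on $n$ are written $C(n)$.

Fix $\varphi\in C_c^\infty(B_{5R}(x_*);[0,1])$ equal to $1$ on $B_{4R}(x_*)$. For $z=(x,t)$ define the dilation field $X_z(y,\tau)=(y-x,2(\tau-t))$, and
\begin{gather*}
\langle g\rangle_{z,r}=\int(g\,G_z\varphi^2)(y,t-r^2)\,dy,\\
H(z,r)=\langle U^2\rangle_{z,r},\qquad D(z,r)=2r^2\langle e\rangle_{z,r},\qquad N=D/H.
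\end{gather*}
Let $\mathcal O$ be a small neighborhood of $z_*$ in which $|x-x_*|<R/2$, and let $r_0$ be small. For times near $t_*$ we have $U\ge c$ on a fixed ball in $B_R(x_*)$. Hence $H(z,r)\ge cr^{-n}\exp(-9R^2/16r^2)$ for $z\in\mathcal O$ and $r\le2r_0$. The support of $\nabla\varphi$ is at distance at least $7R/2$ from $x$, so
\begin{equation}\label{Tail}
G_z+|\nabla G_z|\le CH(z,r)\quad\text{on }\operatorname{spt}\nabla\varphi\times\{t-r^2\}.
\end{equation}
Testing (A3) with multiples of $\e_0$ shows that the time derivative of a localized energy is bounded above by an integrable function. Thus $\int_{B_{5R}(x_*)}e\,dy$ is essentially bounded for times near $t_*$.

For $(\xi,\alpha)\in\R^{n+1}\times\R$ set
\[
q(\xi,\alpha)=\pi(\xi,\xi)-\alpha\,\partial_\xi U^2+\alpha^2U^2\ \ge\ (\partial_\xi U-\alpha U)^2 .
\]
This nonnegative quadratic form plays the role of $|\partial_\xi u-\alpha u|^2$. Let $w(z,r)=\langle q(X_z,N(z,r))\rangle_{z,r}/H(z,r)$.

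\begin{lemma}\label{Monotone}
There are a constant $\Lambda$ and a Borel function $\Phi:\mathcal O\times(0,r_0]\to[0,\Lambda]$ such that $|\Phi-N|\le Cr^2$ for almost every $r$, and for $r<r'\le r_0$,
\begin{gather}
\int_r^{r'}\big(w(z,s)+s^2\big)\frac{ds}s\le\Phi(z,r')-\Phi(z,r),\label{Drop}\\
\Big|\log\frac{H(z,r')}{H(z,r)}-2\int_r^{r'}\Phi(z,s)\frac{ds}s\Big|\le C+C\sqrt{\log(r'/r)}.\label{Growth}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=0$, $X=X_0$, $G=G_0$ and $\chi=\varphi^2$. Put
\[
a=\langle U\partial_XU\rangle/H,\qquad b=\langle|X|_\pi^2\rangle/H .
\]
Then $w=b-2aN+N^2$, $|a-N|\le\sqrt w$ and $\sqrt b\le\sqrt w+N$. Differentiating $H$ after the substitution $y\mapsto ry$, and testing (A2) with $\chi G$, we obtain from \eqref{Tail}
\begin{equation}\label{Hprime}
rH'/H=2a+O(r^2),\qquad rH'/H\ge2N-Cr^2.
\end{equation}
In particular $a\ge N-Cr^2$.

Next use $\xi=-\psi(\tau)\chi GX$ in (A3), where $\psi\ge0$ is supported in $\{\tau<0\}$. We have $\nabla G=\frac y{2\tau}G$, $\partial_XG=-nG$ and $\dv_{x,t}X=n+2$. So the integrand on the left of (A3) equals
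\[
-2\tau\psi'e\chi G+\frac\psi\tau|X|_\pi^2\chi G+\psi G\big(2\pi(\nabla\chi,X)-e\,y\cdot\nabla\chi\big).
\]
Note that $|\pi(\nabla\chi,X)|\le2|\nabla\varphi|\sqrt e\,\varphi|X|_\pi$. By the Cauchy--Schwarz inequality, \eqref{Tail} and the energy bound,
\[
rD'\ge\big(2b-Cr^2(1+\sqrt b)\big)H
\]
in the sense of distributions. Together with \eqref{Hprime} this gives
\begin{align*}
rN'&\ge2b-2aN-Cr^2(1+N+\sqrt b)\\
&=2w+2N(a-N)-Cr^2(1+N+\sqrt b)\ \ge\ w-Cr^2(1+N).
\end{align*}
Let $\Phi$ be the right-continuous representative of $\exp(C_1r^2)(1+N)-1$, with $C_1$ large. Then \eqref{Drop} holds. The function $\Phi$ is bounded because $N$ is bounded for $r\in(r_0,2r_0)$. Finally, \eqref{Growth} follows by integrating the first formula in \eqref{Hprime} and using $|a-N|\le\sqrt w$ and \eqref{Drop}.
\end{proof}

By \eqref{Growth}, $\nu(z)=\Phi(z,0^+)$, and the values of $H(z,\cdot)$ at comparable radii are comparable. H\"older continuity gives $\nu\ge\gamma$ on $Z\cap\mathcal O$, for some $\gamma>0$. We define the pinching
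\[
W(z,r)=\Phi(z,4r)-\Phi(z,r),
\]
and note that $W(z,r)\ge r^2$. Since $q(X,\alpha)\le2q(X,N)+2(N-\alpha)^2U^2$, \eqref{Drop} also implies, for every constant $\alpha$,
\begin{multline}\label{Homog}
\int_r^{r'}\frac{\langle q(X_z,\alpha)\rangle_{z,s}}{H(z,s)}\frac{ds}s\\
\le C\Big(1+\log\frac{r'}r\Big)\Big(\Phi(z,r')-\Phi(z,r)+|\alpha-\Phi(z,r)|^2\Big).
\end{multline}

To compare different centers we replace the Gaussians by a common region. For a constant $L\ge2$ chosen below, let
\begin{gather*}
\mathcal R(z,r)=B_{Lr}(x)\times(t-9r^2,t-4r^2),\qquad h(z,r)=\fint_{\mathcal R(z,r)}U^2,\\
\mathbf q_{z,r}(\xi,\alpha)=\frac1{h(z,r)}\fint_{\mathcal R(z,r)}q\big((r\xi',r^2\xi^0),\alpha\big).
\end{gather*}
Let $Q_r(z)$ be the set of $z'\in\mathcal O$ with $|x'-x|\le r$ and $|t'-t|\le r^2$.

\begin{lemma}\label{Boxes}
There are $L\ge2$ and $r_1\le r_0/16$ such that for $z\in\mathcal O$, $r\le4r_1$ and $z'\in Q_r(z)$:
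\begin{enumerate}[(a)]
\item $C^{-1}H(z',r)\le h(z,r)\le CH(z',r)$;
\item $\fint_{\mathcal R(z,r)}q(X_{z'},\Phi(z',r))\le C\,h(z,r)\,W(z',r)$;
\item $\mathbf q_{z,r}(\xi,\alpha)\le C(|\xi|^2+\alpha^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The times in $\mathcal R(z,r)$ have the form $t'-s^2$ with $r<s<4r$. At such a time, an integration by parts gives
\[
\int|y-x'|^2g^2G_{z'}\le4ns^2\int g^2G_{z'}+16s^4\int|\nabla g|^2G_{z'} .
\]
For $g=\varphi U$ the right side is at most $Cs^2H(z',s)$. So if $L$ is large, at least half of $H(z',s)$ comes from $B_{Lr}(x)$. Choose $r_1$ so small that $\varphi=1$ on the boxes. On $\mathcal R(z,r)$ the kernel $G_{z'}$ is comparable to $r^{-n}$, and (a) follows. Now \eqref{Homog} gives (b).

Since $N\le C$, we have $\fint r^2e\le Ch$. By (b), $\fint|X_z|_\pi^2\le Ch$. The identity $2(\tau-t)\e_0=X_z-(y-x,0)$ then gives $\fint r^4|\e_0|_\pi^2\le Ch$, which proves (c).
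\end{proof}

Since $\mathbf q_{z,r}(0,1)=1$, the formula
\[
\hat q_{z,r}(v)=\min_{\alpha\in\R}\mathbf q_{z,r}((v,0),\alpha)
\]
defines a nonnegative quadratic form on $\R^n$. Its eigenvalues are denoted by $\lambda_1(z,r)\ge\dots\ge\lambda_n(z,r)$. Minimizing in $\alpha$ spares us from comparing the frequencies at different points.

\begin{lemma}\label{Pinching}
For $r\le4r_1$ and $z',z''\in Q_r(z)$,
\[
\hat q_{z,r}\Big(\frac{x'-x''}r\Big)\le C\Big(W(z',r)+W(z'',r)+\frac{|t'-t''|^2}{r^4}\Big).
\]
\end{lemma}

\begin{proof}
The field $X_{z''}-X_{z'}=(x'-x'',2(t'-t''))$ is constant. Take $\alpha=\Phi(z'',r)-\Phi(z',r)$. Apply the triangle inequality for $q^{1/2}$ and Lemma \ref{Boxes}(b), and remove the time component with Lemma \ref{Boxes}(c).
\end{proof}

\section{Nondegeneracy and distortion}\label{Distortion}

Let $S_1=Z\cap\mathcal O$ and $S_2=\Sigma_\epsilon\cap\mathcal O$. We measure the dependence of $U$ on time by
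\[
\Theta(z,r)=\frac1{h(z,r)}\fint_{\mathcal R(z,r)}\big|U^2-\overline{U^2}\big|,
\]
where $\overline{U^2}(y)$ is the average of $U^2(y,\cdot)$ over the time interval of $\mathcal R(z,r)$.

\begin{lemma}\label{Nondeg}
There is $c_0>0$ such that for $r\le4r_1$:
\begin{enumerate}[(i)]
\item if $z\in S_1$ and $W(z,r)\le c_0$, then $\lambda_1(z,r)\ge c_0$;
\item if $z\in S_2$ and $W(z,r)+\Theta(z,r)\le c_0$, then $\lambda_2(z,r)\ge c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails along a sequence $(z_j,r_j)$ with $c_0=1/j$. Since $W\ge r^2$, we have $r_j\to0$. Rescale parabolically, so that $\mathcal R(z_j,r_j)$ becomes $\mathcal R=\mathcal R(0,1)$ and $h=1$. The rescaled pairs $(U_j,\pi_j)$ are admissible with constants tending to $0$.

By Lemma \ref{Boxes}(c) and (A1), $\pi_j$ is bounded in $L^1(\mathcal R)$ and $U_j$ is bounded in $H^1(\mathcal R)$. Along a subsequence, $U_j^2\to f$ in $L^1(\mathcal R)$ with $\fint f=1$, and $\pi_j$ converges weakly to a matrix-valued measure $\pi$. Also $\Phi(z_j,r_j)\to\nu$, where $\nu\ge\gamma$ in case (i) and $\nu\ge1+\epsilon$ in case (ii).

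The form $q$ is linear in $(U^2,\pi)$, and so are (A2) and (A3) when $K=0$. They therefore pass to the limit, and the limit of $q$ is a nonnegative measure-valued form. By Lemma \ref{Boxes}(b), $q(X,\nu)=0$, where $X=X_0$. A null vector of a nonnegative form is orthogonal to all vectors, so
\begin{equation}\label{Euler}
\partial_Xf=2\nu f,\qquad\pi(X,\xi)=\tfrac\nu2\,\partial_\xi f\quad\text{for all }\xi .
\end{equation}

Let $v\in\R^n$ be a null vector of the limit of $\hat q_{z_j,r_j}$. The minimizing values of $\alpha$ are bounded, by Lemma \ref{Boxes}(c). Hence $q((v,0),\alpha)=0$ for some $\alpha$, and $\partial_vf=2\alpha f$. Then $\partial_vf=[\partial_v,\partial_X]f=0$. It follows that $\alpha=0$ and $\pi(v,v)=0$.

In case (i) every $v$ is null, so $e=0$. Using $\xi=\xi^0\e_0$ in (A3) gives $\pi(\e_0,\e_0)=0$. Thus $\nu^2f=\pi(X,X)=0$, a contradiction.

In case (ii) we may assume that $\e_2,\dots,\e_n$ are null. Since $\Theta\to0$, $f$ depends only on $y_1$. By \eqref{Euler}, $f=c_\pm|y_1|^{2\nu}$ for $\pm y_1>0$. Now $e=\pi(\e_1,\e_1)$, and (A2) gives $0\le2e\le f''$. In particular $e$ is a function bounded by $C|y_1|^{2\nu-2}$. Applying (A3) to positive and negative multiples of $\e_1$ gives $\partial_1e=2\pi(\e_0,\e_1)$. So the second identity in \eqref{Euler}, with $\xi=\e_1$, reads $y_1e+\tau\partial_1e=\frac\nu2f'$. Equivalently,
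\[
\partial_1\big(e\,\exp(y_1^2/2\tau)\big)=\frac\nu{2\tau}\exp(y_1^2/2\tau)\,f' .
\]
Recall that $\tau<0$. On almost every line parallel to $\e_1$, the function $e\exp(y_1^2/2\tau)$ is thus nonincreasing in $|y_1|$. It is nonnegative, and it vanishes at $y_1=0$ because $\nu>1$. Hence it vanishes identically. Then $f'=0$ and $f=0$, again a contradiction.
\end{proof}

From now on we fix $\ell\in\{1,2\}$ and write $k=n-\ell$ and $S=S_\ell$.

\begin{lemma}\label{Plane}
Suppose that $r\le4r_1$ and $\lambda_\ell(z,r)\ge c_0$. For every $\tau\in\R$ there is an affine $k$-plane $V\subset\R^n$ such that
\[
\dist(x',V)^2\le Cr^2\Big(W(z',r)+\frac{|t'-\tau|^2}{r^4}\Big)\qquad\text{for all }z'\in Q_r(z).
\]
\end{lemma}

\begin{proof}
Choose $z''\in Q_r(z)$ at which the expression in parentheses is at most twice its infimum, which is positive. Let $V$ pass through $x''$ and be spanned by the $k$ lowest eigenvectors of $\hat q_{z,r}$. The claim follows from Lemma \ref{Pinching}.
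\end{proof}

\section{Minkowski content estimate}\label{Minkowski}

For a finite measure $\mu$ on $\R^n$, the Jones number is defined by
\[
\beta_\mu(x,s)^2=\inf_V\,s^{-k-2}\int_{B_s(x)}\dist(y,V)^2\,d\mu(y),
\]
the infimum being taken over affine $k$-planes. We use the discrete Reifenberg theorem of \cite{NV} in the following form.

\begin{theorem}[Naber--Valtorta]\label{Reifenberg}
There are $\delta_R,C_R>0$, depending only on $n$, with the following property. Let $B_{r_i}(x_i)\subset B_2$ be disjoint balls with $x_i\in B_1$, and let $\mu=\sum r_i^k\delta_{x_i}$. If
\[
\int_{B_\sigma(x)}\int_0^\sigma\beta_\mu(y,s)^2\,\frac{ds}s\,d\mu(y)<\delta_R\,\sigma^k
\]
for every ball $B_\sigma(x)\subset B_2$, then $\mu(B_1)\le C_R$.
\end{theorem}

Let $\kappa\in(0,1/2)$. For a dyadic number $r$, let $I_r(t)$ be the interval of the form $[j\kappa^2r^2,(j+1)\kappa^2r^2)$, $j\in\mathbf Z$, that contains $t$. Any two such intervals are nested or disjoint. We use the boxes
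\[
P_r(z)=B_r(x)\times I_r(t),\qquad P_r^*(z)=B_{2r}(x)\times I_r(t).
\]
The radii of boxes are always dyadic and at most $r_1$.

\begin{lemma}\label{Packing}
There is $\delta>0$ such that the following holds when $\kappa^4\le\delta$. Let $P_{r_i}(z_i)$ be disjoint boxes with $z_i\in S\cap P_r(z)$ and $r_i\le r$. Whenever $r_i<r$, assume that
\[
\Phi(z_i,4r)-\Phi(z_i,2r_i)\le\delta,\qquad\lambda_\ell(z_i,s)\ge c_0\ \text{ for all dyadic }s\in[2r_i,r].
\]
Then $\sum_ir_i^k\,\mathbf 1_{I_{r_i}(t_i)}(t)\le C(n)r^k$ for every $t$.
\end{lemma}

\begin{proof}
Fix $t$ and keep any finite number of the boxes with $t\in I_{r_i}(t_i)$. The balls $B_{r_i}(x_i)$ are then disjoint. Set $\mu_s=\sum_{r_i\le s}r_i^k\delta_{x_i}$ and $\mu=\mu_r$. For $s\le r/4$, let $\hat s$ be the dyadic number in $[2s,4s)$, and define
\[
\omega(x_i,s)=\big(W(z_i,\hat s)+\kappa^4r_i^4/s^4\big)\mathbf 1_{\{r_i<s\}} .
\]
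By hypothesis, $\int_0^{r/4}\omega(x_i,s)\,ds/s\le C(n)\delta$.

If $B_s(x_j)$ contains only one center, then $\beta_\mu(x_j,s)=0$. Otherwise every center $x_i$ in it has $r_i<s$, and $|t_i-t|\le\kappa^2r_i^2$. Lemma \ref{Plane} at $(z_j,\hat s)$, with $\tau=t$, then gives
\begin{equation}\label{Beta}
\beta_\mu(x_j,s)^2\le Cs^{-k}\,\mathbf 1_{\{r_j<s\}}\int_{B_s(x_j)}\omega(\cdot,s)\,d\mu_s .
\end{equation}

We claim that $\mu_s(B_s(x))\le C_Rs^k$ for all $x$ and all dyadic $s\le r/16$. This is trivial for small $s$. Suppose that it holds for all dyadic radii below $s$. Covering by smaller balls, and using disjointness for the remaining $r_i$, we get
\[
\mu_\sigma(B_{2\sigma}(x))\le C(n)\sigma^k\qquad\text{for all $x$ and all }\sigma\le2s .
\]
Let $\mu'$ be the restriction of $\mu_s$ to a ball of radius $s$. For any ball $B_\sigma$ with $\sigma\le2s$, \eqref{Beta} and Fubini's theorem give
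\[
\int_{B_\sigma}\int_0^\sigma\beta_{\mu'}(y,s')^2\frac{ds'}{s'}\,d\mu'(y)\le C\int_{B_{2\sigma}}\int_0^\sigma\omega(y,s')\frac{ds'}{s'}\,d\mu_\sigma(y)\le C\delta\sigma^k .
\]
For small $\delta$, Theorem \ref{Reifenberg} closes the induction. The lemma follows by covering $B_r(x)$ with balls of radius $r/16$, since at most $C(n)$ of the $r_i$ exceed $r/16$.
\end{proof}

We now fix this $\delta$. Let $\theta<1$ be dyadic. We call a set $F\subset P_r^*(\zeta)$ \emph{thin at scale $r$} if one of the following holds:
\begin{enumerate}[(I)]
\item its projection to $\R^n$ lies within distance $\theta r$ of an affine $(k-1)$-plane;
\item $\ell=2$, its projection to $\R^n$ lies within distance $\theta r$ of a hyperplane, and its projection to the time axis has diameter at most $\kappa^2\theta^2r^2$.
\end{enumerate}

\begin{lemma}\label{Dichotomy}
Given $\theta$, the following holds for all sufficiently small $\kappa$, with $\eta=\kappa^5$. Let $\zeta\in S$, $F\subset S\cap P_r^*(\zeta)$ and $M\in\R$. Suppose that
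\[
\Phi(\cdot,16r)\le M\ \text{ on }F\cup\{\zeta\},\qquad\Phi(\cdot,\eta r)\ge M-\eta\ \text{ on }F .
\]
If $F$ is not thin at scale $r$, then $\Phi(\zeta,r)\ge M-\delta$ and $\lambda_\ell(\zeta,r)\ge c_0$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\kappa\to0$. We omit the index and pass to subsequences freely. The set $F$ is nonempty, so $r^2\le\eta\to0$, and we may assume that $M$ converges. Rescale so that $\zeta=0$, $r=1$ and $H(0,1)=1$.

Let $\mathcal C$ be a compact subset of $\R^n\times(-10,0)$. By \eqref{Growth}, \eqref{Homog} and Lemma \ref{Boxes}(a), eventually
\begin{equation}\label{Local}
\iint_{\mathcal C}(U^2+\operatorname{tr}\pi)\le C_{\mathcal C},\qquad\iint_{\mathcal C}q(X_z,M)\le C_{\mathcal C}\,\eta\quad\text{for }z\in F .
\end{equation}
Hence $U^2\to f$ in $L^1_{\rm loc}(\R^n\times(-10,0))$. For each fixed $s\le1$, $h(0,s)$ has a positive limit.

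Since (I) fails, there are $z_0,\dots,z_k\in F$ such that the spatial part of each is at distance at least $\theta$ from the affine span of the previous ones. They converge to points $(x_i,0)$, and $V=\operatorname{span}\{x_i-x_0\}$ has dimension $k$. Subtracting the dilation fields in \eqref{Local}, we find that for $v\in V$,
\begin{equation}\label{Invariance}
\iint_{\mathcal C}\pi(v,v)\to0,\qquad\partial_vf=0,\qquad\partial_{X_{(x_0,0)}}f=2Mf .
\end{equation}

{\bf Step 1:} We show that for each fixed $s\le1$, eventually
\begin{equation}\label{Star}
W(0,s)\le c_0/2\quad\Longrightarrow\quad\lambda_\ell(0,s)\ge c_0 .
\end{equation}
For $\ell=1$ this is Lemma \ref{Nondeg}(i). For $\ell=2$ it is enough to prove that $\partial_tf=0$, because then $\Theta(0,s)\to0$.

We have $F\subset Q_4(z_0)$ and $W(\cdot,4)\le\eta$ on $F$. By Lemma \ref{Nondeg}(i) and Lemma \ref{Plane}, the latter with $\ell=1$, the projection of $F$ is eventually within distance $\theta$ of a hyperplane. Since (II) fails, there are $z,z'\in F$ with $t'-t\ge\kappa^2\theta^2$. Put
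\[
\mathsf E_z=\partial_{X_z}U^2-2MU^2,\qquad\xi=X_z-X_{z'}=(x'-x,2(t'-t)).
\]
By \eqref{Local}, $\mathsf E_z$ and $\mathsf E_{z'}$ are $O(\sqrt\eta)$ in $L^1_{\rm loc}$. Moreover $\partial_\xi U^2=\mathsf E_z-\mathsf E_{z'}$, and $[\partial_\xi,\partial_{X_z}]=\partial_\xi+2(t'-t)\partial_t$. Therefore
\[
2(t'-t)\,\partial_tU^2=\partial_\xi\mathsf E_z+(2M-1-\partial_{X_z})(\mathsf E_z-\mathsf E_{z'}).
\]
Since $\sqrt\eta/\kappa^2\to0$, we conclude that $\partial_tU^2\to0$ in the sense of distributions.

{\bf Step 2:} We show that $x_0\in V$. Suppose that $d=\dist(x_0,V)>0$, and fix a small $\sigma>0$. Since $0\le\Phi\le\Lambda$, one of the radii $s=4^{-i}\sigma$, $0\le i\le2\Lambda/c_0$, satisfies $W(0,s)\le c_0/2$. We may assume that it is the same along the sequence.

We have $X_0-X_{z_0}\to(x_0,0)$. On $\mathcal R(0,s)$, Lemma \ref{Boxes} and \eqref{Local} show that the averages of $|X_0|_\pi^2$ and $|X_{z_0}|_\pi^2$ are at most $Ch(0,s)+o(1)$, with $C$ independent of $s$. Hence $\hat q_{0,s}(x_0)\le Cs^2+o(1)$. By \eqref{Invariance}, it follows that $\hat q_{0,s}\le C\sigma^2/d^2+o(1)$ on the unit sphere of $V+\R x_0$. This space has dimension $n-\ell+1$, so
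\[
\lambda_\ell(0,s)\le C\sigma^2/d^2+o(1).
\]
For small $\sigma$ this contradicts \eqref{Star}.

{\bf Step 3:} By Step 2 and \eqref{Invariance}, $\partial_{X_0}f=2Mf$. So $h(0,s)/h(0,1)\to s^{2M}$ for each fixed $s<1$. Lemma \ref{Boxes}(a), \eqref{Growth} and the monotonicity of $\Phi$ give
\[
2M\log(1/s)\le2\log(1/s)\,\liminf\Phi(0,1)+C+C\sqrt{\log(1/s)} .
\]
Letting $s\to0$ shows that $\Phi(0,1)\to M$. Then $W(0,1)\to0$, and \eqref{Star} gives $\lambda_\ell(0,1)\ge c_0$. Both conclusions thus hold eventually, which is a contradiction.
\end{proof}

We can now prove the covering estimate. Let $p=\infty$ if $\ell=1$, and let $1\le p<2$ if $\ell=2$. Fix a dyadic number $\rho\le r_1$. For a bounded set $E\subset\R^{n+1}$, let $g_E(t)$ be $\rho^k$ times the least number of balls of radius $\rho$ that cover the projection of $E\cap(\R^n\times I_\rho(t))$ to $\R^n$. If $E\subset\R^n\times I$, where $I$ is an interval of scale $r\ge\rho$, set
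\[
[E]_r=r^{-k}\Big(\fint_Ig_E^p\,dt\Big)^{1/p},
\]
with the supremum when $p=\infty$. This quantity is subadditive in $E$.

\begin{proposition}\label{Covering}
There are $\kappa$ and $C$, depending on $p$ but not on $\rho$, such that $[S\cap P_r(z)]_r\le C$ for all $z$ and all dyadic $r\in[\rho,r_1]$.
\end{proposition}

\begin{proof}
We begin with a summation rule. Let $E\subset\bigcup_iE_i$ with $E_i\subset\R^n\times I_i$, where $I_i\subset I$ has scale $r_i\in[\rho,r]$. Set $\varpi=\sum_i(r_i/r)^k\mathbf 1_{I_i}$. For $p<\infty$, H\"older's inequality gives
\[
g_E^p\le\Big(\sum_ir_i^k\mathbf 1_{I_i}\Big)^{p-1}\sum_ir_i^{k(1-p)}g_{E_i}^p .
\]
Integrating, we obtain
\begin{equation}\label{Sum}
[E]_r\le(\sup\varpi)^{1-1/p}\Big(\fint_I\varpi\Big)^{1/p}\max_i\,[E_i]_{r_i},
\end{equation}
which is also clear for $p=\infty$.

A set that is thin at scale $s$ can be covered by boxes of radius $\theta s$ whose weight $\varpi$, relative to scale $s$, satisfies
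\begin{equation}\label{Thin}
\fint\varpi\le C(n)\theta,\qquad\sup\varpi\le\begin{cases}C(n)\theta&\text{in case (I)},\\ C(n)\theta^{-1}&\text{in case (II)}.\end{cases}
\end{equation}
Indeed, in case (I) we need $C(n)\theta^{1-k}$ balls over each time interval. In case (II) we need $C(n)\theta^{-k-1}$ balls, but over only two of the $\theta^{-2}$ time intervals. The resulting factor in \eqref{Sum} is at most $C(n)\theta^\sigma$, where $\sigma=1$ if $\ell=1$ and $\sigma=2/p-1>0$ if $\ell=2$.

The number $\theta$ will be chosen depending only on $n$ and $p$. Then $\kappa\le\delta^{1/4}$ and $\eta$ are given by Lemma \ref{Dichotomy}. Let $m(M)$ be the supremum of $[E]_r$ over all dyadic $r\in[\rho,r_1]$, all $z$, and all $E\subset S\cap P_r(z)$ on which $\Phi(\cdot,16r)\le M$. It is finite because $\rho$ is fixed, and it vanishes for $M<0$.

{\bf Construction:} Take such a set $E$. For $\zeta\in E$ and dyadic $s\le r$, let
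\[
F(\zeta,s)=\{z'\in E\cap P_s^*(\zeta):\ \Phi(z',\eta s)\ge M-\eta\}.
\]
Call $s$ \emph{bad} for $\zeta$ if this set is thin at scale $s$. Let $r_\zeta$ be the largest bad radius in $[\rho,r]$, and let $r_\zeta=\rho$ if there is none.

Select a maximal disjoint family $P_{r_i}(\zeta_i)$ among the boxes $P_{r_\zeta}(\zeta)$, taking larger radii first. The time intervals are nested or disjoint, so the sets $E_i=E\cap P_{r_i}^*(\zeta_i)$ cover $E$. No radius in $[2r_i,r]$ is bad for $\zeta_i$. By Lemma \ref{Dichotomy}, the hypotheses of Lemma \ref{Packing} are satisfied. Hence \eqref{Sum} gives
\[
[E]_r\le C(n)\max_i\,[E_i]_{r_i}.
\]

{\bf Estimate of the pieces:} Fix a dyadic $\eta'\le\min(\eta/16,\theta)$. If $\eta'r_i\le\rho$, then trivially $[E_i]_{r_i}\le C'$, where $C'$ denotes a constant depending only on $n$ and $\eta'$. Otherwise $r_i$ is bad for $\zeta_i$. By \eqref{Sum} and \eqref{Thin},
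\[
[F(\zeta_i,r_i)]_{r_i}\le C(n)\theta^\sigma m(M).
\]
On the rest of $E_i$ we have $\Phi(\cdot,16\eta'r_i)\le M-\eta$. Covering it by boxes of radius $\eta'r_i$, we see that it contributes at most $C'm(M-\eta)$. Altogether,
\[
m(M)\le C(n)\theta^\sigma m(M)+C'\big(1+m(M-\eta)\big).
\]
Choose $\theta$ so that $C(n)\theta^\sigma\le1/2$, and absorb the first term. At most $\Lambda/\eta+1$ iterations then bound $m(\Lambda)$ independently of $\rho$.
\end{proof}

The same construction shows that the second eigenvalue rarely degenerates.

\begin{lemma}\label{Null}
Let $\ell=2$, and let $\mathcal B$ be the set of $z\in S$ such that $\lambda_2(z,s)<c_0$ for arbitrarily small dyadic $s$. Then $\HH^{n-2}(\mathcal B_t)=0$ for almost every $t$.
\end{lemma}

\begin{proof}
Take the parameters above for $p=1$. Since $\Phi(z,s)\to\nu(z)$, the set $\mathcal B$ is a countable union of sets $E\subset P_r(z)$ on which $M-\eta\le\Phi(\cdot,s)\le M$ for all $s\le16r$, for some $M$. For such a set, $F(\zeta,s)=E\cap P_s^*(\zeta)$. By Lemma \ref{Dichotomy}, every $\zeta\in E$ has a bad radius.

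We may therefore run the construction without the lower bound $\rho$, and all the pieces $E_i$ are thin. By Lemma \ref{Packing}, \eqref{Thin} and the choice of $\theta$, the set $E$ is covered by boxes $B_{s_i}\times I_i$ with
\[
\sum_is_i^k|I_i|\le\tfrac12r^k|I_r(t)| .
\]
The part of $E$ in each of these boxes satisfies the same hypotheses. Iterating, we obtain covers for which this sum is arbitrarily small. The sum equals $\int\sum_is_i^k\mathbf 1_{I_i}\,dt$, and the integrand bounds the $k$-dimensional Hausdorff content of $E_t$, up to a constant. Hence $\HH^k(E_t)=0$ for almost every $t$.
\end{proof}

\section{Admissibility of the flows}\label{Admissible}

\begin{lemma}\label{SegAdm}
If $u$ is a segregated flow, then $U=|u|$ and $\pi(\xi,\xi)=|\partial_\xi u|^2$ form an admissible pair.
\end{lemma}

\begin{proof}
All estimates below are local. Let $\Psi(u)=\frac12\sum_{i<j}u_i^2u_j^2$. Testing \eqref{GP} with a cutoff shows that $\beta u_i^\beta(u_j^\beta)^2$ is bounded in $L^1$ for $i\ne j$. Hence $\min(u_i^\beta,u_j^\beta)\to0$ uniformly, and $\beta\Psi(u^\beta)\to0$ in $L^1$. Testing with a cutoff times $u^\beta$ bounds $\nabla u^\beta$ in $L^2$.

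Multiplying \eqref{GP} by $2\partial_\xi u^\beta$ gives
\begin{multline}\label{Stress}
\iint\Big[\big(|\nabla u^\beta|^2+2\beta\Psi(u^\beta)\big)\dv_{x,t}\xi-2\sum_{i=1}^n\partial_iu^\beta\cdot\partial_{\partial_i\xi}u^\beta\\
-2\big(\partial_tu^\beta-\mathsf f^\beta\big)\cdot\partial_\xi u^\beta\Big]=0 .
\end{multline}
Taking $\xi$ to be the square of a cutoff times $\e_0$ bounds $\partial_tu^\beta$ in $L^2$. Testing \eqref{GP} with a cutoff times $u^\beta-u$ now shows that $\nabla u^\beta\to\nabla u$ strongly in $L^2$. We may assume that $\mathsf f^\beta\rightharpoonup\mathsf f$, with $|\mathsf f|\le KU$.

Condition (A1) is clear. Condition (A2) is the limit of
\[
(\Delta-\partial_t)|u^\beta|^2\ge2|\nabla u^\beta|^2-2K|u^\beta|^2 .
\]
Every term in \eqref{Stress} converges, except possibly the integral of
\[
-2\xi^0(\partial_tu^\beta-\mathsf f^\beta)\cdot\partial_tu^\beta=-2\xi^0\big|\partial_tu^\beta-\tfrac12\mathsf f^\beta\big|^2+\tfrac12\xi^0|\mathsf f^\beta|^2 .
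\]
By weak lower semicontinuity, its upper limit is at most the integral of
\[
-2\xi^0(\partial_tu-\mathsf f)\cdot\partial_tu+\tfrac12K^2\xi^0U^2 .
\]
This gives (A3), with a larger constant $K$.
\end{proof}

For heat flows into $Y$ we use the following known facts. The energy $\mathcal E(u(t))$, where $\mathcal E=\frac12\int e$, is nonincreasing. For every finite-energy map $v$ with the given boundary values, the flow satisfies the evolution variational inequality \cite{Mayer}
\begin{equation}\label{EVI}
\frac12\int_\Omega\big[d^2(u(t+h),v)-d^2(u(t),v)\big]\le\int_t^{t+h}\big[\mathcal E(v)-\mathcal E(u(s))\big]\,ds .
\end{equation}
By \cite{ZZ}, $u$ is locally Lipschitz in $\Omega\times(0,\infty)$, and $(\Delta-\partial_t)d^2(u,o)\ge2e$ for every $o\in Y$.

\begin{lemma}\label{CatAdm}
If $u$ is a heat flow into $Y$ and $o\in Y$, then $U=d(u,o)$ belongs to an admissible pair with $K=0$.
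\end{lemma}

\begin{proof}
By Kirchheim's theorem \cite{Kirchheim}, at almost every $z$ there is a seminorm with
\[
d(u(z+\xi),u(z+\tilde\xi))=|\xi-\tilde\xi|_\pi+o(|\xi|+|\tilde\xi|).
\]
The $\mathrm{CAT}(0)$ quadrilateral inequality gives the parallelogram law, so this seminorm comes from a bilinear form $\pi$. Its spatial trace is the energy density \cite{KS}. Condition (A1) is the triangle inequality, and (A2) was recalled above.

For (A3), let $\xi$ be any test field and let $A>0$. Use
\[
v(x)=u\big((x,t)+Ah\,\xi(x,t)\big)
\]
in \eqref{EVI}, and integrate in $t$ over a compact interval that contains the times in $\operatorname{spt}\xi$. Outside $\operatorname{spt}\xi$ the integrand on the left is nonnegative. By dominated convergence on $\operatorname{spt}\xi$, the left side is at least
\[
-Ah^2\iint\pi(\e_0,\xi)+o(h^2).
\]
By a change of variables and the monotonicity of the energy, the right side is at most
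\[
Ah^2\iint\Big[\sum_{i=1}^n\pi(\e_i,\partial_i\xi)-\tfrac12e\,\dv_{x,t}\xi\Big]+h^2\mathcal E(u(0))+o(h^2).
\]
Divide by $Ah^2$, let $h\to0$, and then let $A\to\infty$. This shows that the left side of (A3) is nonpositive. The same holds for $-\xi$, so it is zero.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{General}]
{\bf Step 1: Measure estimates.} Suppose first that \eqref{Setup} holds at $z_*$. A time interval of length $2\rho^2$ meets at most $C\kappa^{-2}$ intervals of scale $\rho$. So for dyadic $\rho$ and $E\subset S$,
\[
|E^\rho_t|\le C(n)\rho^\ell\sum_{|j|\le C\kappa^{-2}}g_E(t+j\kappa^2\rho^2).
\]
Proposition \ref{Covering}, with $\ell=1$ and with $\ell=2$, now gives \eqref{MainZ} and \eqref{MainS} in a neighborhood of $z_*$.

We claim that \eqref{Setup} holds at every point. Otherwise some $Z_t$ has nonempty interior. Since $\Omega$ is connected and $Z_t\ne\Omega$, this interior has a boundary point $x_*\in\Omega$. Condition \eqref{Setup} holds at $(x_*,t)$. Then \eqref{MainZ} shows that $Z_t$ has measure zero near $x_*$, a contradiction. A finite covering of $\mathcal K$ now proves \eqref{MainZ} and \eqref{MainS}.

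The $\rho$-neighborhood in $\R^n$ of $(Z\cap\mathcal K)_t$ is contained in $(Z\cap\mathcal K)_t^\rho$, and likewise for $\Sigma_\epsilon$. Comparing Hausdorff measure with lower Minkowski content, and using Fatou's lemma, we obtain
\begin{equation}\label{Hausdorff}
\sup_t\HH^{n-1}\big((Z\cap\mathcal K)_t\big)<\infty,\qquad\int\HH^{n-2}\big((\Sigma_\epsilon\cap\mathcal K)_t\big)^p\,dt<\infty .
\end{equation}

{\bf Step 2: Rectifiability.} We use the theorem of Azzam and Tolsa \cite{AT}: a finite Borel measure $\mu$ on $\R^n$ is $k$-rectifiable if, at $\mu$-almost every $x$, its upper $k$-density is positive and finite and $\int_0^1\beta_\mu(x,s)^2\,ds/s<\infty$.

We work in $\mathcal O$. If $\ell=1$, let $t$ be arbitrary. Then $\HH^k(S_t)<\infty$. Since $W(z,s)\to0$, Lemma \ref{Nondeg}(i) gives $\lambda_1(z,s)\ge c_0$ for all small $s$, at every $z\in S$. If $\ell=2$, then by \eqref{Hausdorff} and Lemma \ref{Null}, almost every $t$ has the following two properties: $\HH^k(S_t)<\infty$, and $\lambda_2((x,t),s)\ge c_0$ for all small dyadic $s$ at $\HH^k$-almost every $x\in S_t$.

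In either case we apply the upper density theorem. Up to a null set, $S_t$ is a countable union of Borel sets $A$ for which there is $s_0>0$ with
\[
\lambda_\ell((x,t),s)\ge c_0,\qquad\HH^k(A\cap B_s(x))\le C(n)s^k
\]
for all $x\in A$ and all dyadic $s\le s_0$. Let $\mu$ be the restriction of $\HH^k$ to $A$. Lemma \ref{Plane}, with $\tau=t$, gives
\[
\beta_\mu(x,s)^2\le Cs^{-k}\int_{B_s(x)}W((y,t),s)\,d\mu(y)
\]
for these $x$ and $s$. By Fubini's theorem and telescoping,
\[
\int\sum_{s\le s_0\text{ dyadic}}\beta_\mu(x,s)^2\,d\mu(x)\le C\int\sum_{s\le s_0\text{ dyadic}}W((y,t),s)\,d\mu(y)\le C\Lambda\,\mu(A).
\]
Hence $A$ is $k$-rectifiable. Taking countable unions over the neighborhoods $\mathcal O$, and over $\epsilon=1/j$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemmas \ref{SegAdm} and \ref{CatAdm}, Theorem \ref{General} applies to all the flows in the statement. The Caffarelli--Lin flow preserves the $L^2$ norm of each component, so it never vanishes identically. For this flow $\Sigma=\Sigma_{\delta_n}$, by the frequency gap of \cite{Snelson}. Statements (i) and (iii) follow from Theorem \ref{General} and \eqref{Hausdorff}. Finally, \eqref{MainS} with $p=1$ gives $|(\Sigma_\epsilon\cap\mathcal K)^\rho|\le C\rho^2$. Since space-time has parabolic dimension $n+2$, this is (ii).
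\end{proof}

\begin{thebibliography}{99}

\bibitem{Alper} O. Alper, \emph{On the singular set of free interface in an optimal partition problem}, Comm. Pure Appl. Math. \textbf{73} (2020), 855--915.

\bibitem{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015), 1371--1412.

\bibitem{CL08} L. A. Caffarelli and F.-H. Lin, \emph{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. \textbf{21} (2008), 847--862.

\bibitem{CL09} L. A. Caffarelli and F.-H. Lin, \emph{Nonlocal heat flows preserving the $L^2$ energy}, Discrete Contin. Dyn. Syst. \textbf{23} (2009), 49--64.

\bibitem{DWZ11} E. N. Dancer, K. Wang and Z. Zhang, \emph{Uniform H\"older estimate for singularly perturbed parabolic systems of Bose--Einstein condensates and competing species}, J. Differential Equations \textbf{251} (2011), 2737--2769.

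\bibitem{DWZ12} E. N. Dancer, K. Wang and Z. Zhang, \emph{Dynamics of strongly competing systems with many species}, Trans. Amer. Math. Soc. \textbf{364} (2012), 961--1005.

\bibitem{Dees} B. K. Dees, \emph{Rectifiability of the singular set of harmonic maps into buildings}, J. Geom. Anal. \textbf{32} (2022).

\bibitem{DLMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018), 737--779.

\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85} (2006), 205--223.

\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{76} (1992), 165--246.

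\bibitem{HKM} M. Hallgren, R. Koirala and Z. Ma, \emph{Structure theory of parabolic nodal and singular sets}, arXiv:2511.11570.

\bibitem{HJ} Y. Huang and W. Jiang, \emph{The nodal sets of solutions to parabolic equations}, arXiv:2406.05877.

\bibitem{Kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem{LSSW} F.-H. Lin, A. Segatti, Y. Sire and C. Wang, \emph{Heat flow of harmonic maps into $\mathrm{CAT}(0)$-spaces}, arXiv:2601.18046.

\bibitem{Mayer} U. F. Mayer, \emph{Gradient flows on nonpositively curved metric spaces and harmonic maps}, Comm. Anal. Geom. \textbf{6} (1998), 199--253.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. \textbf{185} (2017), 131--227.

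\bibitem{Poon} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem{Snelson} S. Snelson, \emph{Regularity and long-time behavior of nonlocal heat flows}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1705--1723; arXiv:1311.7363.

\bibitem{TT} H. Tavares and S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 273--317.

\bibitem{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Lipschitz regularity of harmonic map heat flows into $\mathrm{CAT}(0)$ spaces}, arXiv:2601.20579.

\end{thebibliography}

\end{document}
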